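\documentclass{amsart}
\usepackage{amssymb}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{upright}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{upright}
\newtheorem{pg}[thm]{}

\newcommand{\pr}[1]{\textup{(\ref{#1})}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}_{\mathrm b}}
\newcommand{\Dfb}{\mathsf{D}^{\mathrm f}_{\mathrm b}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\I}{\mathsf{I}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\GI}{\mathsf{GI}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\T}{\mathsf{T}}
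\newcommand{\W}{\mathsf{W}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\tilde}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\fd}{fd}

\begin{document}

\title{Ascent of Auslander Categories along Arbitrary Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Holm proved that Auslander categories, and finiteness of Gorenstein dimensions, ascend along homomorphisms of finite flat dimension. We determine all homomorphisms $R\to S$ of commutative noetherian rings with this property. The condition is that, at every prime of $R$, the Koszul complex with coefficients in $S$ can be built in finitely many steps from flat and injective $R$--modules.

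There is a parallel criterion for semi-dualizing complexes. We show that over a local ring the Auslander categories of semi-dualizing complexes satisfy no inclusions other than the trivial ones.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $\varphi\colon R\to S$ be a homomorphism of commutative noetherian rings. Base change along $\varphi$ always preserves flatness. For Gorenstein flatness, and for the Auslander categories $\A$ and $\B$ of Avramov and Foxby \cite{AF}, a condition on $\varphi$ is needed.

Christensen and Holm \cite{CH} showed that finite flat dimension suffices. For such a map, Gorenstein flat modules ascend \cite[(2.6)]{CH}. If both rings have dualizing complexes, there are also six base change relations between their Auslander categories \cite[(2.8) and (3.6)]{CH}, the first being $\F(S)\lt_R\A(R)\subseteq\A(S)$. The later results on base change that we know of, such as \cite{CKL,CS}, also assume finite flat dimension.

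In this paper we find the exact condition. Let $\T(R)$ be the thick subcategory of the derived category generated by all flat and all injective modules. For a prime ideal $\p$, let $K^\p$ be the Koszul complex over $R_\p$ on generators of $\p$. Set
\[
\W(R)=\{\,M\in\Db(R)\mid K^\p\otimes_RM\in\T(R)\text{ for every prime }\p\,\}.
\]
Our main result is \pr{main}:

\begin{quote}
\textbf{Theorem I.} \slshape For every $\varphi$ the following are equivalent.
\begin{itemize}
\item $S$ belongs to $\W(R)$.
\item $\Tor^R_{\gg0}(S,A)=0$ for every Gorenstein flat $R$--module $A$.
\item $\F(S)\lt_R\GF(R)\subseteq\GF(S)$.
\item $\RHom_R(\P(S),\GI(R))\subseteq\GI(S)$.
\end{itemize}
\end{quote}
[Here $\F$, $\P$, $\GF$, and $\GI$ consist of the complexes of finite flat, projective, Gorenstein flat, and Gorenstein injective dimension.] No dualizing complex is involved. When such complexes exist one gets \pr{six}:

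\begin{quote}
\textbf{Corollary I.} \slshape If $R$ and $S$ have dualizing complexes, then each of the six base change relations from \textup{\cite{CH}} holds if and only if $S\in\W(R)$.
\end{quote}
Over every non-Gorenstein ring $R$ this covers homomorphisms of infinite flat dimension; see \pr{scope}. The criterion extends to the Auslander categories of any two semi-dualizing complexes \pr{semi}:

\begin{quote}
\textbf{Theorem II.} \slshape Let $R$ have finite Krull dimension, and let $C$ and $\s C$ be semi-dualizing for $R$ and $S$. Then $\F(S)\lt_R\A_C(R)\subseteq\A_{\s C}(S)$ if and only if, for every $\p$, both $K^\p\otimes_RS$ and $K^\p\otimes_R\s C$ lie in the thick subcategory generated by the direct sums of copies of $R\oplus C$.
\end{quote}
For the identity map of a local ring we determine exactly when this happens \pr{rigid}:

\begin{quote}
\textbf{Theorem III.} \slshape Let $C$ and $C_1$ be semi-dualizing for a local ring $R$. Then $\A_C(R)\subseteq\A_{C_1}(R)$ if and only if $C_1$ is a shift of $R$ or of $C$. The same holds for the categories $\B$.
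\end{quote}
It was known that an \emph{equality} $\B_C(R)=\B_{C_1}(R)$ forces $C_1$ to be a shift of $C$; see \cite[thm.~1.4]{FST}.

One would like to drop the Koszul complexes from Theorem I. This is impossible in general \pr{nagata}, but it can be done over excellent rings with dualizing complexes. Over such rings we also decide the inclusion that was left open in \cite[(3.4)]{CH}; see \pr{exc}:

\begin{quote}
\textbf{Theorem IV.} \slshape Let $R$ be excellent with a dualizing complex, and let $S$ be arbitrary. The conditions in Theorem I are equivalent to $S\in\T(R)$, and also to $\I(S)\lt_R\GF(R)\subseteq\GI(S)$.
\end{quote}
[Here $\I$ consists of the complexes of finite injective dimension.] With no assumption on $R$ the last inclusion can fail, even for $\varphi=1_R$. Our example \pr{hochster} is of the kind used by Hua, Li, and Zhang \cite{HLZ} to show that Gorenstein injective modules need not be closed under direct sums.

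The connection between total acyclicity and the thick subcategory generated by a ring and its dualizing complex is due to Iyengar and Krause \cite{IK}. Over an Artin algebra, Beligiannis and Krause \cite[thm.~2]{BK} identified the finitely generated modules in this subcategory as those that are Ext-orthogonal to the Gorenstein injective modules. See \cite{DLL,KMOT} for related recent work. The case of Theorem I where $\varphi$ is module-finite and $R$ has a dualizing complex can be extracted from \cite{IK} by a compactness argument. In general $S$ is not compact over $R$, and we use instead that products of copies of $S$ are flat over $S$.

Section \ref{sec:0} fixes notation, and section \ref{sec:1} develops a test for membership in a thick subcategory. Theorem I is proved in section \ref{sec:2}. In section \ref{sec:3} we establish evaluation isomorphisms and deduce Theorem II. Sections \ref{sec:4} and \ref{sec:5} contain Theorems III and IV, and section \ref{sec:6} is a catalogue of examples.

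\setcounter{section}{-1}
\section{Notation and prerequisites}\label{sec:0}

\noindent
Rings are commutative and noetherian, and $\varphi\colon R\to S$ is any homomorphism. Unadorned $\Hom$ and $\otimes$ are over $R$, and ``finite'' means finitely generated. As in \cite{CH}, a tilde marks objects over $S$.

\begin{pg}[Complexes]\label{cpx}
Complexes are graded homologically; $\sup X$ and $\inf X$ refer to homology, and $X_{\le n}$, $X_{>n}$, etc.\ are hard truncations. In the derived category $\D(R)$, the subcategories of complexes with bounded and with finite homology are $\Db(R)$ and $\Dfb(R)$. Their objects are represented by bounded complexes, of finite modules in the second case.

We fix a faithfully injective $R$--module $E$ and set $X^+=\Hom(X,E)$. For an injective $R$--module $J$, the functor $\Hom(-,J)$ takes flat modules to injective ones and injective modules to flat ones, over $R$ as well as over $S$. The injective hull of $R/\p$ is $E(\p)$. If $d=\dim R$ is finite, then flat $R$--modules have projective dimension at most $d$; see \cite[II.3.2]{RG}.
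\end{pg}

\begin{pg}[Thick subcategories]
We write $\thick(\,\cdot\,)$ for the smallest triangulated subcategory that contains the given objects and is closed under direct summands. For $G\in\Dfb(R)$ set
\[
\Thick(G)=\thick(\,G^{(\Lambda)}\mid\Lambda\text{ a set}\,)\qquad\text{and}\qquad
\E(R)=\bigcup_{N\in\Dfb(R)}\Thick(N).
\]
By $G^\top$ we denote the class of complexes $T$ of flat modules with $G\otimes T$ acyclic.
\end{pg}

\begin{pg}[Koszul complexes]\label{kos}
For $M\in\Db(R)$ the homology of $K^\p\otimes M$ is a vector space over the residue field $k(\p)$. Hence $K^\p\otimes M$ belongs to $\E(R_\p)$.

The fields $k(\p)$ generate $\D(R)$ as a localizing subcategory, and so do the complexes $K^\p$; see \cite[thm.~2.8]{Ne}. Thus, a complex $Y$ is acyclic if all $k(\p)\lt Y$, or all $K^\p\otimes Y$, or all $\RHom(K^\p,Y)$ are acyclic.
\end{pg}

\begin{pg}[Complete resolutions]\label{cr}
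An acyclic complex $T$ of flat modules is a \emph{complete flat resolution} if $J\otimes T$ is acyclic for all injective $J$. An acyclic complex $X$ of injective modules is a \emph{complete injective resolution} if $\Hom(J,X)$ is acyclic for all injective $J$; \emph{complete projective resolutions} are defined dually. The cycles in these complexes are the Gorenstein flat, injective, and projective modules. Up to isomorphism, the bounded complexes of such modules form triangulated subcategories $\GF(R)$, $\GI(R)$, and $\GP(R)$ of $\D(R)$; see \cite[ch.~9]{book}.

Let $T$, $X$, and $P$ be any complexes of flat, injective, and projective modules. The functors $-\otimes T$, $\Hom(-,X)$, and $\Hom(P,-)$ preserve quasi-isomorphisms of bounded complexes, so they are exact functors $\Db(R)\to\D(R)$.

Every morphism from an acyclic complex with flat cycles to a complex of cotorsion modules is null-homotopic \cite[thm.~5.3]{BCE}. For bounded $M$ the modules in $\Hom(M,X)$ are cotorsion. For a bounded complex $F$ of flat modules it follows that
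\begin{equation*}\tag{a}
\Hom(F\otimes M,X)\simeq\RHom(F,\Hom(M,X)).
\end{equation*}

If $T$ is acyclic, set $A_T=\bigoplus_n\Coker\partial_n^T$. There is an exact sequence $0\to A_T\to\bigoplus_nT_n\to A_T\to0$. For $M\in\Db(R)$ and $i\gg0$ one has $\HH_i(M\lt A_T)\cong\bigoplus_n\HH_n(M\otimes T)$, and therefore
\begin{equation*}\tag{b}
M\lt A_T\in\Db(R)\iff M\otimes T\text{ is acyclic.}
\end{equation*}
\end{pg}

\begin{pg}[Auslander categories]\label{ac}
A complex $C\in\Dfb(R)$ is \emph{semi-dualizing} if $R\to\RHom(C,C)$ is invertible, and \emph{dualizing} if also $C\in\I(R)$. The category $\A_C(R)$ consists of the $X\in\Db(R)$ with $C\lt X\in\Db(R)$ and invertible unit $\eta_X\colon X\to\RHom(C,C\lt X)$. The category $\B_C(R)$ consists of the $Y\in\Db(R)$ with $\RHom(C,Y)\in\Db(R)$ and invertible counit $C\lt\RHom(C,Y)\to Y$. These categories are thick and contain $\F(R)$ and $\I(R)$, respectively, and $C\lt-$ is an equivalence from the first to the second \cite{C}. We need three more facts.

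(a) By \cite[(2.1)]{CH} one has $\A_C(R)\lt\F(R)\subseteq\A_C(R)$, and both $\RHom(\P(R),\B_C(R))$ and $\RHom(\A_C(R),\I(R))$ are contained in $\B_C(R)$.

(b) Let $C_1$ be semi-dualizing and $C$--reflexive; that is, $C_2=\RHom(C_1,C)$ is in $\Db(R)$ and $C_1\to\RHom(C_2,C)$ is invertible. (Reflexivity is automatic if $C$ is dualizing.) By \cite[thm.~1.3 and cor.~3.8]{FST}, the complex $C_2$ is semi-dualizing, and
\[
C\simeq C_1\lt C_2,\qquad C_1\in\A_{C_2}(R),\qquad C_2\in\A_{C_1}(R).
\]

(c) If $D$ is dualizing, then $\dim R$ is finite, $\A_D(R)=\GF(R)=\GP(R)$, and $\B_D(R)=\GI(R)$; see \cite[thms.~4.1 and 4.4]{CFH}. We then omit the subscript $D$. As $\I(R)=D\lt\F(R)$, one has $\T(R)=\Thick(R\oplus D)$, so $(R\oplus D)^\top$ is the class of complete flat resolutions.
\end{pg}

\section{Test complexes}\label{sec:1}

\noindent
Fix $G\in\Dfb(R)$. We show that the complexes in $G^\top$ detect membership in $\thick(G)$ and $\Thick(G)$. The first lemma combines the usual construction of finite localizations \cite{Ne2} with duals of free resolutions, as used in \cite{J,IK}.

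\begin{lem}\label{tower}
For $N\in\Dfb(R)$ there are morphisms $\cdots\to N_1\to N_0=N$ in $\Dfb(R)$, with cones in $\thick(G)$, and a complex $T\in G^\top$ such that
\[
\HH_0(M\otimes T)\cong\varinjlim\nolimits_n\Hom_{\D(R)}(N_n,M)\quad\text{for all }M\in\Db(R).
\]
If $N\otimes T$ is acyclic, then $N\in\thick(G)$.
\end{lem}

\begin{proof}
Given $N_n$, the modules $\Hom_{\D(R)}(N_n,\Sigma^iG)$ are finite. Generators for those with $|i|\le n$ define a morphism $N_n\to G_n$ to a finite sum of shifts of $G$. Complete it to a triangle $N_{n+1}\to N_n\to G_n$. Every morphism $N_m\to\Sigma^iG$ then vanishes on $N_n$ for $n\gg0$.

Choose right-bounded resolutions $L^n\to N_n$ by finite free modules and chain maps $L^{n+1}\to L^n$ that represent the sequence. Set $T=\varinjlim\Hom(L^n,R)$. For bounded $M$ one has $M\otimes\Hom(L^n,R)\cong\Hom(L^n,M)$. This gives the formula and shows that $G\otimes T$ is acyclic. If $N\otimes T$ is acyclic, then some morphism $N_n\to N$ is zero, so $N$ is a summand of its cone.
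\end{proof}

Let $\U$ be a thick subcategory of a triangulated category, and let $\Phi$ be a contravariant cohomological functor. A \emph{$\U$--isomorphism} is a morphism with cone in $\U$. Call $\xi\in\Phi(X)$ \emph{induced} if it is in the image of $\Phi(w)$ for some $w\colon X\to W$ with $W\in\U$. Equivalently, $\xi$ is killed by some $\U$--isomorphism $X'\to X$. Call $X$ \emph{good} if all elements of $\Phi(X')$ are induced whenever there is a $\U$--isomorphism $X'\to\Sigma^iX$ for some $i$.

\begin{lem}\label{good}
The good objects form a thick subcategory. If $M$ is good for $\Phi=\Hom(-,M)$, the functor of morphisms into $M$, then $M\in\U$.
\end{lem}

\begin{proof}
Shifts and summands of good objects are clearly good. Let $X_1\to X\to X_2$ be a triangle with $X_1$ and $X_2$ good, let $X'\to X$ be a $\U$--isomorphism, and let $\xi\in\Phi(X')$. The octahedral axiom gives a triangle $X_1'\to X'\to X_2$ and a $\U$--isomorphism $X_1'\to X_1$. The restriction of $\xi$ to $X_1'$ is killed by a $\U$--isomorphism $X_1''\to X_1'$. Hence $\xi$ comes from $\Phi(X_2')$, where $X_2'$ is the cone of $X_1''\to X'$. The octahedral axiom also gives a $\U$--isomorphism $X_2'\to X_2$, so $\xi$ is induced.

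If $1_M$ is induced, then $M$ is a summand of an object in $\U$.
\end{proof}

\begin{prp}\label{key}
Let $\Phi$ be a contravariant cohomological functor on $\Db(R)$. Assume that for every set $\Lambda$ there is a complex $M_\Lambda\in\Db(R)$ such that
\begin{itemize}
\item $\Phi(N^{(\Lambda)})\cong\Hom_{\D(R)}(N,M_\Lambda)$, naturally in $N\in\Dfb(R)$, and
\item $M_\Lambda\otimes T$ is acyclic for all $T\in G^\top$.
\end{itemize}
Then every object in $\E(R)$ is good with respect to $\U=\Thick(G)$.
\end{prp}

\begin{proof}
By \pr{good} it suffices to consider a triangle $X'\to N^{(\Lambda)}\xrightarrow{w}W$, with $N\in\Dfb(R)$ and $W\in\U$, and to show that each $\xi\in\Phi(X')$ is induced. Choose $N_n$ and $T$ as in \pr{tower}.

For any set $\Gamma$ one has $(G^{(\Gamma)})^\Lambda\cong(R^{(\Gamma)})^\Lambda\otimes G$, and the first factor is flat. It follows that $W^\Lambda\otimes T$ is acyclic. Regard $w$ as a morphism $N\to W^\Lambda$; by \pr{tower} it vanishes on some $N_n$. Thus $N_n^{(\Lambda)}\to N^{(\Lambda)}$ factors through a morphism $N_n^{(\Lambda)}\to X'$, necessarily a $\U$--isomorphism. The restriction of $\xi$ along it is a morphism $N_n\to M_\Lambda$, which vanishes on some $N_m$, again by \pr{tower}. So $\xi$ is killed by the $\U$--isomorphism $N_m^{(\Lambda)}\to X'$.
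\end{proof}

\begin{cor}\label{test}
A complex $M\in\E(R)$ belongs to $\Thick(G)$ under each of the following conditions.
\begin{enumerate}
\item[(a)] $M^\Lambda\otimes T$ is acyclic for all sets $\Lambda$ and all $T\in G^\top$.
\item[(b)] $M\in\Dfb(S)$, and $M\otimes T$ is acyclic for all $T\in G^\top$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply \pr{key} and \pr{good} with $\Phi=\Hom_{\D(R)}(-,M)$ and $M_\Lambda=M^\Lambda$. Condition (b) implies (a), because $M^\Lambda\cong S^\Lambda\otimes_SM$ and $S^\Lambda$ is flat over $S$.
\end{proof}

\section{Ascent properties}\label{sec:2}

\noindent
We begin with two properties of the category $\W(R)$. Note that it contains $\T(R)$.

\begin{lem}\label{W}
\textup{(a)} If $M\in\W(R)$, then $M\otimes T$ and $\Hom(M,X)$ are acyclic for all complete flat resolutions $T$ and all complete injective resolutions $X$.

\textup{(b)} If $S\in\W(R)$, then every injective $S$--module $\s I$ belongs to $\W(R)$.
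\end{lem}

\begin{proof}
(a): The functors $-\otimes T$ and $\Hom(-,X)$ vanish on injective modules and on flat modules; for the latter use \pr{cr}(a). Hence they vanish on $\T(R)$. Thus $K^\p\otimes(M\otimes T)$ and $\RHom(K^\p,\Hom(M,X))$ are acyclic for all $\p$, and \pr{kos} applies.

(b): The injective $S_\p$--module $\s I_\p$ is a summand of $\Hom(S_\p,J)$ for some injective $R$--module $J$. Koszul complexes are self-dual, so $K^\p\otimes\s I$ is a summand of a shift of $\Hom(K^\p\otimes S,J)$. By \pr{cpx} the functor $\Hom(-,J)$ preserves $\T(R)$.
\end{proof}

\begin{thm}\label{main}
The following conditions on $\varphi\colon R\to S$ are equivalent.
\begin{enumerate}
\item[(i)] $S\in\W(R)$.
\item[(ii)] For each Gorenstein flat $R$--module $A$ one has $\Tor^R_i(S,A)=0$ for $i\gg0$.
\item[(iii)] For each flat $S$--module $\s F$, the functor $\s F\otimes-$ takes complete flat resolutions over $R$ to complete flat resolutions over $S$.
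\item[(iv)] For each projective $S$--module $\s P$, the functor $\Hom(\s P,-)$ takes complete injective resolutions over $R$ to complete injective resolutions over $S$.
\item[(v)] $\F(S)\lt\GF(R)\subseteq\GF(S)$.
\item[(vi)] $\RHom(\P(S),\GI(R))\subseteq\GI(S)$.
\item[(vii)] $\RHom(\GF(R),\I(S))\subseteq\GI(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii),(iv): With \pr{W} available, the argument from \cite[(2.6)]{CH} applies. Let $T$ be a complete flat and $X$ a complete injective resolution. Then $\s F\otimes T$ consists of flat and $\Hom(\s P,X)$ of injective $S$--modules. If $\s M$ is $S$ or an injective $S$--module, then
\begin{align*}
\s M\otimes_S(\s F\otimes T)&\cong\s F\otimes_S(\s M\otimes T)\quad\text{and}\\
\Hom_S(\s M,\Hom(\s P,X))&\cong\Hom_S(\s P,\Hom(\s M,X))
\end{align*}
are acyclic by \pr{W}.

(iii)$\Rightarrow$(v),(vii) and (iv)$\Rightarrow$(vi): The target categories are triangulated, so it suffices to treat modules of (Gorenstein) dimension zero. Let $A=\Coker\partial^T_1$ for a complete flat resolution $T$. By (iii), the complex $\s F\lt A\simeq\s F\otimes T_{\ge0}$ is isomorphic in $\D(S)$ to the Gorenstein flat module $\s F\otimes A$. In the same way, (vi) and (vii) follow from the complete injective resolutions $\Hom(\s P,X)$ and $\Hom(T,\s I)\cong\Hom_S(S\otimes T,\s I)$.

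Each of (v), (vi), and (vii) implies (ii). Indeed, $A^+$ is Gorenstein injective over $R$, the module $S^+$ is injective over $S$, and
\[
(S\lt A)^+\simeq\RHom(S,A^+)\simeq\RHom(A,S^+).
\]

(ii)$\Rightarrow$(i): Fix $\p$ and set $G=K^\p\oplus(K^\p\otimes E(\p))$. Its homology has finite length over $R_\p$, and the subcategory $\Thick(G)$ of $\D(R_\p)$ restricts into $\T(R)$. We apply \pr{test}(b) to the map $R_\p\to S_\p$ and the complex $K^\p\otimes S$; cf.~\pr{kos}. It suffices to prove that $S\otimes T'$ is acyclic, where $T'=K^\p\otimes T$ and $T$ is an $R_\p$--complex in $G^\top$.

By the choice of $G$, both $T'$ and $E(\p)\otimes T'$ are acyclic. For $\q\ne\p$ the bounded complex $E(\q)\otimes K^\p$ is acyclic, and hence so is $E(\q)\otimes T'$. Thus $T'$ is a complete flat resolution over $R$, and $S\otimes T'$ is acyclic by (ii) and \pr{cr}(b).
\end{proof}

For an inclusion of domains, and somewhat more generally, even the underived form of ascent forces the criterion.

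\begin{cor}
Assume that $R_{\q\cap R}$ is regular for every associated prime $\q$ of $S$. Then $S\otimes A$ is Gorenstein flat over $S$ for all Gorenstein flat $R$--modules $A$ if and only if $S\in\W(R)$.
\end{cor}

\begin{proof}
Sufficiency is in \pr{main}. For necessity, fix $\p$. If $R_\p$ is regular, then $K^\p\otimes S\in\F(R)$. Otherwise let $T'$ be as in the last proof. The module $\HH_n(S\otimes T')$ embeds in the Gorenstein flat $S$--module $S\otimes\Coker\partial^{T'}_{n+1}$, hence in a flat one. Its associated primes are therefore associated to $S$. They also contract to $\p$, as the module is a $k(\p)$--vector space. So there are none, $S\otimes T'$ is acyclic, and $K^\p\otimes S\in\T(R)$ as before.
\end{proof}

\begin{cor}\label{six}
If $R$ and $S$ have dualizing complexes $D$ and $\s D$, then each of the following inclusions is equivalent to $S\in\W(R)$.
\begin{align*}
&\textup{(a)}\ \F(S)\lt\A(R)\subseteq\A(S)&&\textup{(d)}\ \I(S)\lt\A(R)\subseteq\B(S)\\
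&\textup{(b)}\ \RHom(\P(S),\B(R))\subseteq\B(S)&&\textup{(e)}\ \RHom(\A(R),\F(S))\subseteq\A(S)\\
&\textup{(c)}\ \RHom(\A(R),\I(S))\subseteq\B(S)&&\textup{(f)}\ \RHom(\I(S),\B(R))\subseteq\A(S)
\end{align*}
If $S$ is a finite $R$--module, they are also equivalent to $S\in\thick(R,D)$.
\end{cor}

\begin{proof}
For (a)--(c) combine \pr{main} and \pr{ac}(c). When these hold, one has $S\lt\A(R)\subseteq\A(S)$ and $\RHom(S,\B(R))\subseteq\B(S)$. By associativity and adjunction, (d)--(f) then reduce to the case of the map $1_S$, which is in \cite[(3.6)]{CH}.

Conversely, let $A$ be Gorenstein flat over $R$, and set $X=S\lt A$ and $Y=\s D\lt_SX$. Under (d) one has $Y\in\B(S)$. Under (e) or (f), the complex
\[
Y^+\simeq\RHom(A,\s D^+)\simeq\RHom(\s D,A^+)
\]
is in $\A(S)$. This also gives $Y\in\B(S)$, since Hom evaluation identifies $\s D\lt_SY^+$ with $\RHom_S(\s D,Y)^+$, and the unit of $Y^+$ with the dual of the counit of $Y$. Now the counit of $Y$ is invertible, and hence so is its section $\s D\lt_S\eta_X$. As $k(\q)\lt_S\s D\ne0$ for all primes $\q$ of $S$, it follows from \pr{kos} that $\eta_X$ is invertible. Thus $X\simeq\RHom_S(\s D,Y)$ is in $\Db(S)$, which is \pr{main}(ii).

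The last claim follows from \pr{W}(a) and \pr{tower} with $G=R\oplus D$ and $N=S$.
\end{proof}

\section{Evaluation morphisms}\label{sec:3}

\noindent
In this section $d=\dim R$ is finite, and $C$ is a semi-dualizing complex for $R$. Set
\[
\T_C=\Thick(R\oplus C)\quad\text{and}\quad
\W_C=\{\,M\in\Db(R)\mid K^\p\otimes M\in\T_C\text{ for all }\p\,\}.
\]
Both categories are thick; for dualizing $C$ they are $\T(R)$ and $\W(R)$. Objects of $\A_C(R)$ need not have complete flat resolutions. Our substitute is a uniform bound, which is proved at the end of the section.

\begin{prp}\label{bound}
For $A\in\A_C(R)$ and $B\in\B_C(R)$ there is an integer $c$ such that all $M\in\W_C$ satisfy
\[
\sup(M\lt A)\le\sup M+c\quad\text{and}\quad\inf\RHom(M,B)\ge-\sup M-c.
\]
\end{prp}

The next result should be read alongside \cite[(3.1)(b) and (3.2)(a)]{CH}, where $\fd_RS$ is finite and $U$ and $V$ have finite injective dimension.

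\begin{thm}\label{eval}
Let $U\in\Dfb(S)$ and $V\in\Db(S)$, and assume that $V$ and $\RHom_S(U,V)$ belong to $\W_C$. For $A\in\A_C(R)$ and $B\in\B_C(R)$ the evaluation morphisms
\begin{align*}
\omega&\colon\RHom_S(U,V)\lt A\longrightarrow\RHom_S(U,V\lt A),\\
\theta&\colon U\lt_S\RHom(V,B)\longrightarrow\RHom(\RHom_S(U,V),B)
\end{align*}
are invertible in $\D(S)$.
\end{thm}

\begin{proof}
Resolve $U$ by a right-bounded complex $L$ of finite free $S$--modules, and consider the triangle $L_{<n}\to U\to L_{\ge n}$. Both morphisms are invertible with $L_{<n}$ in place of $U$. The triangle shows that $\RHom_S(L_{\ge n},V)$ is in $\W_C$, and its supremum is at most $\sup V-n$.

Now put $L_{\ge n}$ in place of $U$. By \pr{bound}, the source and target of $\omega$ have supremum at most $\sup V+c-n$, and those of $\theta$ have infimum at least $n-c-\sup V$. In a fixed degree and for $n\gg0$, the maps in homology for $U$ thus agree with those for $L_{<n}$.
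\end{proof}

\begin{lem}\label{AT}
For $T\in(R\oplus C)^\top$ the module $A_T$ belongs to $\A_C(R)$.
\end{lem}

\begin{proof}
By \pr{cr}(b) one has $C\lt A_T\in\Db(R)$. Let $L$ be a right-bounded free resolution of $C$. The mapping cone of $X\to\Hom(L,L\otimes X)$ is an exact functor of the module $X$, and it is acyclic for flat $X$. For $X=A_T$, the exact sequence in \pr{cr} shows that all its homology modules are isomorphic. They vanish in high degrees, so $\eta_{A_T}$ is invertible.
\end{proof}

\begin{thm}\label{semi}
For a semi-dualizing $S$--complex $\s C$ the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ and $\s C$ belong to $\W_C$.
\item[(ii)] $S\lt A$ and $\s C\lt A$ have bounded homology for all $A\in\A_C(R)$.
\item[(iii)] $\F(S)\lt\A_C(R)\subseteq\A_{\s C}(S)$.
\item[(iv)] $\RHom(\P(S),\B_C(R))\subseteq\B_{\s C}(S)$.
\item[(v)] $\RHom(\A_C(R),\I(S))\subseteq\B_{\s C}(S)$.
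\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and let $A\in\A_C(R)$ and $B\in\B_C(R)$. By \pr{bound} the complexes $S\lt A$, $\s C\lt A$, $\RHom(S,B)$, and $\RHom(\s C,B)$ have bounded homology. Under the identification $S\simeq\RHom_S(\s C,\s C)$, the unit of $S\lt A$ and the counit of $\RHom(S,B)$ are the morphisms in \pr{eval} for $U=V=\s C$. Hence $S\lt A\in\A_{\s C}(S)$ and $\RHom(S,B)\in\B_{\s C}(S)$. Now (iii)--(v) follow from \pr{ac}(a) over $S$.

Evidently (iii) implies (ii). Under (iv) or (v), the complex
\[
Y=(S\lt A)^+\simeq\RHom(S,A^+)\simeq\RHom(A,S^+)
\]
is in $\B_{\s C}(S)$. Then $Y$ and $\RHom_S(\s C,Y)\simeq(\s C\lt A)^+$ have bounded homology, and (ii) holds.

Assume (ii). Fix $\p$, and set $G=R_\p\oplus C_\p$ and $M=K^\p\otimes(S\oplus\s C)$. An $R_\p$--complex $T$ in $G^\top$ is also in $(R\oplus C)^\top$, so $M\otimes T$ is acyclic by \pr{AT} and \pr{cr}(b). By \pr{test}(b) for $R_\p\to S_\p$ one has $M\in\Thick(G)$. This category restricts into $\T_C$, since free $R_\p$--modules have finite projective dimension over $R$.
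\end{proof}

\begin{proof}[\bf Proof of Proposition \pr{bound}]
After a shift, $\inf C=0$; we may also assume that $A$ and $B$ are non-zero. Say that a complex is \emph{concentrated at $\p$} if its homology is an $R_\p$--module annihilated by a power of $\p$. In the first three steps, $M$ is a non-zero object of $\T_C$ concentrated at $\p$.

$1^\circ$ For every injective module $J$ one has
\[
\sup(M\lt\RHom(C,J))\le\sup M+d.
\]
The functor $M\lt\RHom(C,-)$ preserves direct sums of modules and kills $E(\q)$ for $\q\ne\p$, so we may take $J=E(\p)$. Let $Q$ be the completion of $R_\p$. Let $D$ be its dualizing complex, where $D_i$ is the sum of the injective hulls of the $Q/\q$ of dimension $i$; thus $D_0=E(\p)$. Set $C_1=Q\otimes C$ and $C_2=\RHom_Q(C_1,D)$. By \pr{ac}(b) one has $\inf C_2=\inf D-\inf C_1\le d$.

By \pr{ac}(a,b) the thick category $\A_{C_2}(Q)$ contains all $(Q\oplus C_1)^{(\Lambda)}$, and hence it contains $M'=Q\otimes M\simeq M$. So $Y=C_2\lt_QM'$ has bounded homology, and $M'\simeq\RHom_Q(C_2,Y)$. The top homology module of $Y$ has non-zero socle, so it receives a non-zero map from the bottom homology module of $C_2$. Therefore $\sup M=\sup Y-\inf C_2$. Finally, the modules $D_i$ with $i>0$ contribute nothing to $Y$, because $M'$ is concentrated at the maximal ideal. Thus $Y\simeq M\lt\RHom(C,E(\p))$.

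$2^\circ$ For every flat module $F$ one has
\[
\inf\RHom(M,C\lt F)\ge-\sup M-2d.
\]
Set $F_0=F$ and $F_{i+1}=F_i^{++}/F_i$. These modules are flat, as $F_i$ is pure in $F_i^{++}$. Since $\Ext^{d+1}_R(F_{d+1},F)=0$, the module $F$ is a summand in $\D(R)$ of the complex $F_0^{++}\to\cdots\to F_d^{++}$, placed in degrees $0,\dots,-d$. Hom evaluation and adjunction give
\[
\RHom(M,C\lt F_i^{++})\simeq(M\lt\RHom(C,F_i^+))^+,
\]
so the claim follows from $1^\circ$.

$3^\circ$ Let $I$ be an injective resolution of $C\lt A$ that is zero above degree $a=\sup(C\lt A)$. The subcomplex $I_{\le-n}$ is in $\B_C(R)$. Hence $A_n=\RHom(C,I_{\le-n})$ and $C\lt A_n$ have supremum at most $-n$. The complexes $X$ with $\sup(X\lt A_n)\to-\infty$ form a thick subcategory; it contains all $(R\oplus C)^{(\Lambda)}$ and hence $M$. The cone of $A_n\to A$ is an iterated extension of the complexes $\Sigma^i\RHom(C,I_i)$ with $-n<i\le a$. Letting $n$ grow, we get from $1^\circ$ that
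\[
\sup(M\lt A)\le\sup M+d+a.
\]
Dually, let $P$ be a free resolution of $\RHom(C,B)$ that is zero below degree $b=\inf\RHom(C,B)$. As $P_{\ge n}\in\A_C(R)$, both $B_n=C\lt P_{\ge n}$ and $\RHom(C,B_n)$ have infimum at least $n$. Hence $\inf\RHom(M,B_n)\to\infty$. The triangles $C\lt P_{<n}\to B\to B_n$ and $2^\circ$ give
\[
\inf\RHom(M,B)\ge-\sup M-2d+b.
\]
These bounds do not depend on $\p$.

$4^\circ$ Let $M\in\W_C$ be arbitrary. Filtering an injective resolution of $R$ by the height of supports exhibits $R$ as an iterated extension of the $d+1$ complexes $\bigoplus_{\operatorname{ht}\p=h}\mathbf R\Gamma_\p R_\p$. Here $\mathbf R\Gamma_\p R_\p$ is the homotopy colimit of the complexes $K^\p_n$, the $R_\p$--duals of the Koszul complexes on the $n$th powers of the generators of $\p$. Each $K^\p_n$ is in $\thick(K^\p)$ and consists of flat modules in degrees $\le0$. So $M^\p_n=K^\p_n\otimes M$ is in $\T_C$, is concentrated at $\p$, and has $\sup M^\p_n\le\sup M$.

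Now $M$ is an iterated extension of direct sums of cones of morphisms $\bigoplus_nM^\p_n\to\bigoplus_nM^\p_n$. The bounds from $3^\circ$ therefore hold for $M$, with a loss of at most $1$.
\end{proof}

\section{Inclusions of Auslander categories}\label{sec:4}

\noindent
We turn to the case $\varphi=1_R$, where the criterion of \pr{semi} has only trivial solutions.

\begin{thm}\label{rigid}
Let $R$ be local, and let $C$ and $C_1$ be semi-dualizing complexes. The following are equivalent.
\begin{enumerate}
\item[(i)] $\A_C(R)\subseteq\A_{C_1}(R)$.
\item[(ii)] $\B_C(R)\subseteq\B_{C_1}(R)$.
\item[(iii)] $C_1\in\thick(R,C)$.
\item[(iv)] $C_1$ is isomorphic to a shift of $R$ or of $C$.
\end{enumerate}
\end{thm}

Before the proof we record what the theorem says about restriction of scalars.

\begin{cor}
Let $\varphi$ be a local homomorphism of finite flat dimension, and let $R$ and $S$ have dualizing complexes, that of $R$ being $D$. Then $\A(S)\subseteq\A(R)$ if and only if $R$ is Gorenstein or $S\lt D$ is dualizing for $S$.
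\end{cor}

\begin{proof}
The complex $C_1=S\lt D$ is semi-dualizing for $S$ by \cite[(5.7)]{C}. It has the same Betti numbers as $D$, so it is a shift of $S$ exactly when $R$ is Gorenstein. By adjunction, an $S$--complex is in $\A(R)$ if and only if it is in $\A_{C_1}(S)$. Apply \pr{rigid} over $S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \pr{rigid}]
Clearly (iv) implies (ii), which implies (i) by \pr{ac}(a) and \pr{semi}. Under (i), the complex $C_1\otimes T$ is acyclic for all $T\in(R\oplus C)^\top$ by \pr{AT} and \pr{cr}(b), so \pr{tower} gives (iii).

Assume (iii). Then $C_1$ is $C$--reflexive, as $R$ and $C$ are, so \pr{ac}(b) gives $C\simeq C_1\lt C_2$. A semi-dualizing complex of finite projective dimension is a shift of $R$ by \cite[(8.1)]{C}. Let $k$ be the residue field, and write $\tau X$ for the ungraded vector space $\bigoplus_i\HH_i(k\lt X)$. If (iv) fails, then $V_1=\tau C_1$ and $V_2=\tau C_2$ are both of infinite dimension. We derive a contradiction by extending the K\"unneth decomposition $\tau C\cong V_1\otimes_kV_2$ to all complexes built from $R$ and $C$.

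$1^\circ$ \emph{An abelian category.} Let $\mathsf Q$ be the category of $k$--vector spaces with linear maps modulo those of finite rank. It is the Serre quotient by the finite dimensional spaces, and all its short exact sequences split. For vector spaces $W$ and $U$, let $\mathcal M_1(W,U)$ be $\Hom_k(W,U\otimes_kV_2)$ modulo the maps with image in $U'\otimes_kV_2$ for some finite dimensional $U'\subseteq U$. Define $\mathcal M_2(W,U)$ in the same way from $V_1\otimes_kU$. These are biadditive functors on $\mathsf Q$, hence exact in each variable.

Let $\mathsf M$ be the category of tuples $(W,U_1,U_2,\alpha_1,\alpha_2)$ with $\alpha_j\in\mathcal M_j(W,U_j)$. Its morphisms are the triples $(f,g_1,g_2)$ of morphisms in $\mathsf Q$ with $\alpha_j'f=g_j\alpha_j$. By exactness of the $\mathcal M_j$, kernels and cokernels can be formed componentwise, so $\mathsf M$ is abelian.

$2^\circ$ \emph{The object $\mathbf V=(V_1\otimes_kV_2,V_1,V_2,1,1)$ has endomorphism ring $k$.} Represent an endomorphism by linear maps $f,g_1,g_2$. There are quotient maps $\pi_j\colon V_j\to V_j/V_j'$, with $V_j'$ of finite dimension, such that
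\[
(\pi_1\otimes1)f=\pi_1g_1\otimes1\qquad\text{and}\qquad(1\otimes\pi_2)f=1\otimes\pi_2g_2.
\]
Hence $\pi_1g_1\otimes\pi_2=\pi_1\otimes\pi_2g_2$. Both $\pi_1$ and $\pi_2$ are non-zero, so there is one scalar $\lambda$ with $\pi_jg_j=\lambda\pi_j$ for $j=1,2$. Then $g_j-\lambda$ has image in $V_j'$, and $f-\lambda$ has image in $V_1'\otimes_kV_2'$. Thus the endomorphism is $\lambda$.

Let $\mathsf V\subseteq\mathsf M$ consist of the objects that have a finite filtration with all factors isomorphic to $\mathbf V$. As the endomorphism ring of $\mathbf V$ is a field, $\mathsf V$ is closed under kernels, cokernels, and extensions; this is Ringel's simplification lemma \cite[1.2]{Ri}. Every non-zero object of $\mathsf V$ has $U_2\ne0$ in $\mathsf Q$.

$3^\circ$ \emph{Two exact functors.} Let $\mathsf C$ be the smallest triangulated subcategory of $\Dfb(R)$ that contains $R$ and $C$. Consider the Verdier quotients
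\[
\mathsf Z_1=\thick(R,C_1)/\thick(R)\qquad\text{and}\qquad\D_1=\Dfb(R)/\thick(C_2).
\]
The functor $\tau$ induces a homological functor $\mathsf Z_1\to\mathsf Q$. As $\thick(R,C_1)\subseteq\A_{C_2}(R)$, the functor $-\lt C_2$ is an equivalence $\thick(R,C_1)\to\thick(C_2,C)$, and it takes $\thick(R)$ onto $\thick(C_2)$. For $X\in\Dfb(R)$ and $Z\in\mathsf Z_1$, the calculus of fractions now gives
\begin{equation*}\tag{$*$}
\Hom_{\D_1}(X,Z\lt C_2)=\varinjlim_{Z\to Z'}\Hom_{\D(R)}(X,Z'\lt C_2),
\end{equation*}
where $Z\to Z'$ runs through the morphisms with cone in $\thick(R)$. This has three consequences.
\begin{itemize}
\item The functor $-\lt C_2\colon\mathsf Z_1\to\D_1$ is fully faithful.
\item Applying $\tau$ and the K\"unneth formula maps $(*)$ to $\mathcal M_1(\tau X,\tau Z)$, naturally in $X\in\Dfb(R)$ and $Z\in\mathsf Z_1$. Indeed, $\tau Z\to\tau Z'$ is invertible in $\mathsf Q$.
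\item The group $(*)$ vanishes for $X=\Sigma^iR$. Indeed, one can pass from $Z'$ to a truncation $L_{\ge n}$ of its minimal free resolution, and $\inf(L_{\ge n}\lt C_2)>i$ for $n\gg0$.
\end{itemize}

Thus, in $\D_1$ there are no non-zero morphisms from the triangulated subcategory generated by $R$ to the triangulated subcategory $\mathsf Z_1\lt C_2$. The two form a semi-orthogonal decomposition of the triangulated category they generate, and that category contains every object of $\mathsf C$. Projection to the second component gives an exact functor $Z_1\colon\mathsf C\to\mathsf Z_1$ and natural morphisms $X\to Z_1(X)\lt C_2$ in $\D_1$. The latter yield natural elements $\alpha_1(X)\in\mathcal M_1(\tau X,\tau Z_1(X))$. One has $Z_1(R)=0$ and $Z_1(C)=C_1$, and $Z_1$ vanishes on $\mathsf C\cap\thick(C_2)$.

Symmetrically, the functor $C_1\lt-$ yields $Z_2$ and $\alpha_2$. Here $Z_2(R)=0$ and $Z_2(C)=C_2$, and $Z_2$ vanishes on $\mathsf C\cap\thick(C_1)$.

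$4^\circ$ \emph{Conclusion.} The formula
\[
\mathbf H(X)=(\tau X,\,\tau Z_1(X),\,\tau Z_2(X),\,\alpha_1(X),\,\alpha_2(X))
\]
defines a functor $\mathsf C\to\mathsf M$. It is homological, since its three components are. One has $\mathbf H(\Sigma^iR)=0$ and $\mathbf H(\Sigma^iC)\cong\mathbf V$. (The two identifications of $\tau\Sigma^iC$ with $V_1\otimes_kV_2$ differ by Koszul signs of the form $\sigma\otimes1$, which are absorbed by the automorphism $\sigma$ of $V_1$.) Long exact sequences and $2^\circ$ now show that $\mathbf H(X)\in\mathsf V$ for all $X\in\mathsf C$.

By (iii) some complex $C_1\oplus Y$ is in $\mathsf C$. Hence so is $X=C_1\oplus\Sigma C_1$, the cone of the endomorphism $0\oplus1_Y$. As $Z_2(X)=0$, the object $\mathbf H(X)$ of $\mathsf V$ is zero. But then $\tau X\cong V_1\oplus V_1$ has finite dimension, a contradiction.
\end{proof}

\section{Excellent base rings}\label{sec:5}

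\noindent
The Gorenstein versions of \pr{six}(d--f) are proved in \cite[(3.5) and (3.7)]{CH} under the assumptions that $\fd_RS$ is finite and $S$ has a dualizing complex. Over a good base ring, neither assumption is needed. The additional input is a theorem of Aoki.

\begin{lem}\label{aoki}
If $R$ is excellent of finite Krull dimension, then $\E(R)=\Db(R)$.
\end{lem}

\begin{proof}
By \cite[thm.~5.1 and proof of the Main Theorem]{Ao} there is an $N\in\Dfb(R)$ such that the complexes $X=\bigoplus_{i\in\mathbb Z}\Sigma^iN^{(\Lambda_i)}$ generate $\D(R)$ as a thick subcategory. Let $\U$ be the thick subcategory generated by those with $\Lambda_i=\emptyset$ for $i\gg0$. Fix $M\in\Db(R)$ and set $\Phi=\Hom_{\D(R)}(-,M)$.

We claim that each $X$ is good. Let $X'\to X\to W$ be a triangle with $W\in\U$, and let $X(n)$ be the part of the sum with $i>n$. For $n\gg0$ there are no non-zero morphisms from $X(n)$ to $W$ or to $M$, as their homology vanishes in high degrees. So $X(n)\to X$ lifts to a $\U$--isomorphism $X(n)\to X'$, which kills $\Phi(X')$. By \pr{good} we get $M\in\U$.

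Repeat the argument in the opposite category, for the generators $X$ of $\U$, the subcategory $\Thick(N)$, and the functor $\Hom_{\D(R)}(M,-)$. This time use the projection of $X$ onto the part with $i<-n$; for $n\gg0$ that part receives no non-zero morphism from a given bounded complex. It follows that $M\in\Thick(N)$.
\end{proof}

\begin{thm}\label{exc}
Let $R$ be excellent with a dualizing complex $D$. For every $\varphi\colon R\to S$ the following are equivalent.
\begin{enumerate}
\item[(i)] $S\in\W(R)$.
\item[(ii)] $S\in\T(R)$.
\item[(iii)] $\I(S)\lt\GF(R)\subseteq\GI(S)$.
\item[(iv)] $\RHom(\GP(R),\F(S))\subseteq\GF(S)$.
\item[(v)] $\RHom(\I(S),\GI(R))\subseteq\GF(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $G=R\oplus D$ and recall \pr{ac}(c). Clearly (ii) implies (i); the converse follows from \pr{W}(a), \pr{aoki}, and \pr{test}(b).

Assume (i). Let $\Theta$ be an $R$--linear functor, of either variance, from projective $R$--modules to $S$--modules, whose values are all flat or all injective. We claim that $\Theta(P)$ is acyclic for every complete projective resolution $P$.

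After composing with $(-)^+$ if necessary, $\Theta$ is contravariant. By shifting, it suffices to treat degree $0$. Define a cohomological functor on $\Db(R)$ by $\Phi(X)=\HH_0(\Theta(P_X))$, where $P_X$ is a right-bounded projective resolution of $X$. For a complex $L$ of finite free modules, linearity gives $\Theta(L^{(\Lambda)})\cong\Hom(L,\Theta(R^{(\Lambda)}))$. So \pr{key} applies with $M_\Lambda=\Theta(R^{(\Lambda)})$; its acyclicity condition holds by \pr{W}.

By \pr{aoki}, each element $\xi$ of $\Phi(P_{\ge-1})=\HH_0(\Theta(P))$ is therefore induced along a chain map $P_{\ge-1}\to W$, where $W\in\T(R)$ is a bounded complex. The functor $\Hom(P,-)$ vanishes on projective and injective modules, hence on $\T(R)$. Thus the composite $P\to P_{\ge-1}\to W$ is null-homotopic. As $W$ is bounded, so is $P_{\ge-n}\to P_{\ge-1}\to W$ for $n\gg0$. But $\Phi(P_{\ge-1})\to\Phi(P_{\ge-n})$ is bijective, so $\xi=0$. This proves the claim.

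Let $\s I$ and $\s J$ be injective and $\s F$ be flat over $S$, and let $J$ be injective over $R$. Apply the claim to the functors $\s I\otimes-$, $\Hom(-,\s F)$, and $\Hom(\s I,J\otimes-)$. Apply it also to the first followed by $\Hom_S(\s J,-)$, and to the other two followed by $\s J\otimes_S-$. It shows that $\s I\otimes P$ is a complete injective resolution over $S$, while $\Hom(P,\s F)$ and $\Hom(\s I,J\otimes P)$ are complete flat resolutions over $S$. The case $\varphi=1_R$ shows that $J\otimes P$ is an acyclic complex of injective modules. For $A=\Coker\partial_1^P$ we obtain
\[
\s I\lt A\in\GI(S),\quad\RHom(A,\s F)\in\GF(S),\quad\RHom(\s I,J\lt A)\in\GF(S).
\]
The modules $A$ generate $\GP(R)=\GF(R)$ as a triangulated category, and the complexes $J\lt A$ generate $\GI(R)=D\lt\GP(R)$. This proves (iii)--(v).

Conversely, assume one of (iii)--(v), and let $A$ be Gorenstein flat. Since
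\[
(\s I\lt A)^+\simeq\RHom(A,\s I^+)\simeq\RHom(\s I,A^+),
\]
the complex $\s I\lt A$ has bounded homology. By \pr{cr}(b), the complex $\s I\otimes T$ is acyclic for all $T\in G^\top$. This applies to $\s I=(S^+)^\Lambda$, so $S^+\in\T(R)$ by \pr{aoki} and \pr{test}(a). Hence the faithfully flat $S$--module $S^{++}$ is in $\T(R)$. It follows that $S\otimes T$ is acyclic for all $T\in G^\top$, and \pr{test}(b) gives (ii).
\end{proof}

\section{A catalogue of examples}\label{sec:6}

\noindent
The first entry compares our criterion with finite flat dimension. The other two show that \pr{exc} does not extend to all base rings.

\begin{pg}[The scope of the criterion]\label{scope}
Let $R$ be Gorenstein of finite dimension $d$. All $d$th syzygies are Gorenstein flat, so by \pr{main}(iii) one has $S\in\W(R)$ if and only if $\fd_RS$ is finite.

Now let $R_\m$ be non-Gorenstein for some maximal ideal $\m$. The complex $K^\m\otimes E(\m)$ is in $\Dfb(R)\cap\T(R)$. It has infinite flat dimension, because its Matlis dual is a shift of $K^\m$, which has infinite injective dimension. A high syzygy of it is a finite module $M\in\T(R)$ with $\fd_RM=\infty$. Thus $R\to R\ltimes M$ satisfies \pr{main} and has infinite flat dimension. If $R$ is also local and Cohen--Macaulay with a canonical ideal $\omega$, the same is true of the surjection $R\to R/\omega$.

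By \pr{main}(iii), the homomorphisms that satisfy the criterion are closed under composition.
\end{pg}

\begin{pg}[The Koszul complexes cannot be omitted]\label{nagata}
Let $(V,tV,k)$ be a discrete valuation ring of characteristic $3$ with an element $u\in\widehat V\setminus V$ such that $u^3\in V$; see \cite[appendix, example~3]{Na}. Consider the inclusion
\[
R=V+tV[u]\subseteq S=\widehat V.
\]
The domain $R$ is free of rank $3$ over $V$, so it has a dualizing module $D$. It is local with maximal ideal $\m=tV[u]$, and $\m^2=t\m$. The ring $\bar R=R/tR$ has length $3$ and its maximal ideal has square zero, so it is not Gorenstein. The first $\bar R$--syzygy of $\Hom(\bar R,E(\m))\in\I(R)$ is therefore a non-zero $k$--vector space. Hence $\Thick(k)\subseteq\T(R)$, and it follows that $\W(R)=\Db(R)$. In particular, all inclusions in \pr{six} hold.

Nevertheless $S\notin\T(R)$. Let $\Psi\colon\D(R)\to\D(\widehat R_t)$ be left derived $t$--adic completion followed by inversion of $t$. On a torsion-free module, derived completion is ordinary completion, so $\Psi(R^{(\Lambda)})$ is flat over $\widehat R_t$. So is $\Psi(D^{(\Lambda)})$, because $R$ embeds in $D$ with cokernel killed by a power of $t$. Thus $\Psi$ maps $\T(R)$ into $\F(\widehat R_t)$. But $\Psi(S)=S_t$ is the residue field of $\widehat R_t\cong S_t[y]/(y-u)^3$, and it has infinite flat dimension.
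\end{pg}

\begin{pg}[Tensor products with injective modules]\label{hochster}
We exhibit a ring $R$ with $\I(R)\lt\GF(R)\not\subseteq\GI(R)$. As in \cite{HLZ}, the failure comes from infinitely many non-Gorenstein closed points.

Hochster's construction \cite{Ho}, applied to copies of $k[t^3,t^4,t^5]$, gives a one-dimensional noetherian domain $Q$ over a field $k$ that is non-Gorenstein at infinitely many maximal ideals $\m_1,\m_2,\dots$. Let $L$ be its field of fractions and $E_i$ the injective hull of $Q/\m_i$. Set
\[
Q'=k[x,y]/(x,y)^2,\qquad E'=\Hom_k(Q',k),\qquad R=Q\otimes_kQ'.
\]
As $Q'\notin\thick(E')$, Lemma \pr{tower} gives a non-acyclic complex $T'$ of flat $Q'$--modules with $E'\otimes_{Q'}T'$ acyclic. By \pr{scope} and \pr{tower} there is an acyclic complex of flat $Q_{\m_i}$--modules whose tensor product with $K^{\m_i}\otimes_QE_i$ is not acyclic. Tensor it with $K^{\m_i}$ and shift. This gives an acyclic complex $T^i$ of flat $Q_{\m_i}$--modules, on which $\m_i$ acts null-homotopically, such that $Y^i=E_i\otimes_QT^i$ has $\HH_0(Y^i)\ne0$.

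Every injective $R$--module is a summand of some $J\otimes_kE'$ with $J$ injective over $Q$. By the K\"unneth formula, $T=(\bigoplus_iT^i)\otimes_kT'$ is thus a complete flat resolution over $R$. For the injective $R$--modules $I=(\bigoplus_iE_i)\otimes_kE'$ and $I'=L\otimes_kE'$ one has
\[
\Hom(I',I\otimes T)\cong\Hom_Q\big(L,({\textstyle\bigoplus_i}Y^i)\otimes_kT'\big).
\]
A shift of $k$ is a $k$--linear summand of $T'$, so this complex has a shift of $\Hom_Q(L,\bigoplus_iY^i)$ as a summand.

Consider the degreewise split sequence $0\to\bigoplus_iY^i\to\prod_iY^i\to Y\to0$. Each $\Hom_Q(L,Y^i)$ is acyclic, since a non-zero element of $\m_i$ acts on it both invertibly and null-homotopically. A non-zero element of $Q$ lies in only finitely many $\m_i$, so $Y$ is a complex of $L$--vector spaces, and $\Hom_Q(L,Y)\cong Y$ has $\HH_0\ne0$. Hence $\Hom_Q(L,\bigoplus_iY^i)$ is not acyclic, and neither is $\Hom(I',I\otimes T)$.

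Every cycle module of the acyclic complex $I\otimes T$ is a summand of $I\otimes A_T\simeq I\lt A_T$. Therefore $\Ext^j_R(I',I\otimes A_T)\ne0$ for all $j\ge1$. So $A_T$ is Gorenstein flat, while $I\lt A_T\notin\GI(R)$.
\end{pg}

\end{document}
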